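# Uniform controllability of articulated arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann proved that two configurations of an articulated arm in $\mathbb R^d$ can be joined by a horizontal curve if and only if they lie in one orbit of a product of Möbius groups. We show that they can then be joined by a horizontal curve along which every link turns by less than $2\pi d$, whatever the number of links, their lengths and the two configurations. For distinct lengths the bound is $2\pi$, which is best possible. Apart from one explicit planar exception, nonsingular configurations can be joined in this way without meeting a singular one. We also determine the worst-case sub-Riemannian distance and, for distinct comparable lengths, the worst-case control effort, up to factors independent of the number of links.

## 1. Introduction

Let $d\ge2$, let $S\subset\mathbb R^d$ be the unit sphere, and let $a_1,\dots,a_m>0$. The *arm* of type $a$ is the map $f:S^m\to\mathbb R^d$, $f(z)=\sum a_iz_i$. (Links of length zero, allowed in [H], never move and can be deleted.) The critical points of $f$ are the *aligned* configurations, where $z_i=\pm z_1$ for all $i$.

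The orthogonal complement of $\ker df$ is spanned by the gradients of the functions $\langle f,u\rangle$. A *horizontal curve* is thus a solution of

$$\dot z_i=a_i\bigl(u-\langle u,z_i\rangle z_i\bigr),\qquad u\in L^1([0,T],\mathbb R^d).\tag{1}$$

For piecewise smooth curves, integrability of the control $u$ is a restriction only at aligned configurations. It is needed for Hausmann's theorem: without it, a gradient line converging to a fully stretched arm could be traversed in finite time. The curves we construct have piecewise smooth controls.

Let $b_1,\dots,b_k$ be the distinct values of the $a_i$. The links of length $b_j$ form the $j$-th *block*. Let $G$ be the group of orientation-preserving Möbius transformations of $S$. The group $G^k$ acts on $S^m$, its $j$-th factor acting on the $j$-th block.

### Previous results

The main theorem of Hausmann [H] is the following.

> Two configurations are joined by a horizontal curve if and only if they lie in the same $G^k$-orbit.

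Rodriguez proved the analogue for continuous "snakes", with a single copy of $G$ ([R, Theorem 2.19], as quoted in [HR]). Hausmann and Rodriguez [HR] described holonomy orbits of snakes. Pelletier and Saffidine [PS], and Pelletier, Saffidine and Bensalem [PSB], obtained accessibility theorems in Hilbert space.

These theorems say which configurations are accessible. To my knowledge, no bound on the connecting curve was known that is uniform in the arm or in the endpoints. There are three reasons to expect that none exists:

- The distribution has rank at most $d$ in a space of dimension $m(d-1)$.
- The group $G^k$ loses a factor when two lengths become equal.
- Repeated lengths produce noncompact orbits.

### New results

We measure a horizontal curve by the *turning* of each link, by its *length*, and by its *effort*:

$$\ell_i=\int|\dot z_i|\,dt,\qquad L=\int\Bigl(\sum_i|\dot z_i|^2\Bigr)^{1/2}dt,\qquad E=\int|u|\,dt .$$

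Note that $\ell_i\le a_iE$. Let $\ell^*(a)$ be the supremum, over pairs of configurations in a common orbit, of the infimum of $\max_i\ell_i$ over the horizontal curves joining them. Define $L^*(a)$ in the same way from $L$. It is the supremum of the sub-Riemannian diameters of the orbits.

Let $\mu$ be the size of the largest block, and put

$$\kappa=\min(d,\mu),\qquad \Omega=\begin{cases}2\pi&\text{if }\mu=1,\\ 2\pi\min(d,\mu+1)&\text{if }\mu\ge2.\end{cases}$$

**Theorem A.**

(a) *Two configurations $z,z'$ lie in the same $G^k$-orbit if and only if they are joined by a horizontal curve with $\ell_i<\Omega$ for every $i$. If $\mu=1$, one can in addition achieve $\frac1m\sum\ell_i\le\pi+\varepsilon$ for any $\varepsilon>0$.*

(b) *If $z,z'$ lie in the same orbit and are not aligned, they are joined by a horizontal curve that has all $\ell_i<\Omega$ and contains no aligned configuration. There is exactly one exception, in which every horizontal curve from $z$ to $z'$ contains an aligned configuration: $d=2$, the pairs $(a_i,z_i)$ take exactly two values, say at $i=1,2$, and $\det(z_1,z_2)\det(z_1',z_2')<0$.*

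(c) *Every arm satisfies $\kappa\le\ell^*(a)\le2\pi(\kappa+1)$. For every $d$, the supremum of $\ell^*(a)$ over arms with distinct lengths is exactly $2\pi$.*

The mean turning $\pi$ in (a) is what an unconstrained arm needs to go from $z$ to $-z$. The curve in (b) is the unique horizontal lift of the path of its tip, and that path is shorter than $\Omega\sum a_i$. The exception for two links appears in [H, Remark 6.3(b)]. Part (b) also shows that aligned configurations create no obstruction for three or more links of distinct lengths, contrary to the last assertion of that remark.

Now let $r$ be the number of links whose length is shared with another link, and put

$$m_n=\#\{i:2^n\le a_i<2^{n+1}\},\qquad\Lambda=\sum_{n\in\mathbb Z}\sqrt{m_n}.$$

**Theorem B.** *There are absolute constants $c,C>0$ such that every arm satisfies*

$$c(\Lambda+r)\le L^*(a)\le C\kappa(\Lambda+r).$$

*Moreover, every orbit has diameter at least $c\Lambda$.*

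For fixed $d$, this gives the order of $L^*(a)$ for all arms. It is $\sqrt m$ for any distinct lengths in $[1,2]$, however close together. It is $m$ for equal lengths, and also $m$ for $a_i=2^i$.

The gaps between the lengths appear only in the effort. Scale the arm so that $a_i\le1$, and put

$$D=1+\max_j\sum_{l\ne j}\log\frac2{|b_j-b_l|}.$$

We identify $G$ with the Lorentz group $SO_0(d,1)$ and write $\|g\|$ for the Euclidean operator norm.

**Theorem C.** *Suppose $0<\alpha\le a_i\le1$. There is $C=C(d,\alpha)$ such that, for every $g\in G^k$, a single control takes every $z$ to $gz$ with*

$$E\le C\bigl(D+\max_j\log\|g_j\|\bigr)\quad\text{and}\quad\ell_i\le C\ \text{ for all } i.$$

*Conversely, there are $z$ and $g\in SO(d)^k$ such that every horizontal curve from $z$ to $gz$ has $E\ge D/5$. In particular, for distinct lengths the worst-case effort lies between $D/5$ and $CD$.*

For $m$ equally spaced lengths filling $[\frac12,1]$, $D$ has order $m$. For two lengths at distance $\varepsilon$, it has order $\log(1/\varepsilon)$.

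**Method and credit.** A constant control turns each link by at most $\pi$, however long it is applied. Conjugation by it makes unipotent elements of $G^k$ arbitrarily small, and small elements are cheap to produce.

This exponential distortion of unipotent elements is classical (see [LMR]), and so is the Bruhat-type factorization in Lemma 3. Lemma 1 is due to Hausmann. Polynomial interpolation in a scaling parameter is a standard idea in ensemble control [LK]. Equation (2) below is the hyperbolic development used in [HL].

## 2. Tools

The group $G$ acts on $S$ through its action on the rays $\mathbb R_+(1,p)\subset\mathbb R\times\mathbb R^d$. For $v\in\mathbb R^d$, define $X_v$ in its Lie algebra $\mathfrak g$ by $X_v(x_0,x)=(\langle v,x\rangle,x_0v)$. It has norm $|v|$ and induces the vector field $v-\langle v,p\rangle p$ on $S$. Given a control $u$, solve

$$\dot g_\lambda=\lambda X_{u(t)}\,g_\lambda,\qquad g_\lambda(0)=I.\tag{2}$$

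Then $z_i(t)=g_{a_i}(t)z_i(0)$ is the solution of (1). In particular, horizontal curves stay in $G^k$-orbits.

We say that $u$ *realizes* the element $(g_{b_j}(T))_j$ of $G^k$. A constant control realizes

$$\Phi(v)=(\exp(b_jX_v))_j$$

with effort $|v|$. Under a constant control $\omega\in S$, each link moves along a meridian towards $\omega$. Its turning equals the decrease of its spherical distance to $\omega$, so it is at most $\pi$.

For $\omega\in S$ and $v\perp\omega$, direct calculation gives $[X_\omega,[X_\omega,X_v]]=X_v$. The elements $X_v$ and $[X_\omega,X_v]$ span $\mathfrak g$ as $(\omega,v)$ runs through the ordered pairs of distinct standard basis vectors.

**Lemma 1.** *For every $\varepsilon>0$, the elements realized by piecewise constant controls of effort less than $\varepsilon$ form a neighbourhood of $1$ in $G^k$.*

*Proof.* The Lie algebra generated by the elements $(b_jX_v)_j$ contains $(b_j^{2n+1}X_v)_j$ for all $n\ge0$. By Vandermonde's determinant it contains $X_v$ in each factor separately, so it equals $\mathfrak g^k$.

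Now apply the local Chow–Rashevskii theorem [ABB, Chapter 3]: for a bracket-generating family of vector fields, the points reached by following the fields forwards or backwards for total time less than $\varepsilon$ form a neighbourhood of the starting point. ∎

Fix $\omega\in S$. For $v\perp\omega$, put $N_\pm(v)=X_v\pm[X_\omega,X_v]$, and let $U_\pm=\{\exp N_\pm(v):v\perp\omega\}$. We call $v$ the *parameter* of $\exp N_\pm(v)$. Since $[X_\omega,N_\pm(v)]=\pm N_\pm(v)$, we have

$$\exp(tX_\omega)\,N_\pm(v)\,\exp(-tX_\omega)=N_\pm(e^{\pm t}v).\tag{3}$$

We use the stereographic coordinate

$$x=\frac{p-\langle p,\omega\rangle\omega}{1+\langle p,\omega\rangle}\in\omega^\perp\cup\{\infty\},$$

in which $\omega$ is $0$ and $-\omega$ is $\infty$. Let $\iota(x)=x/|x|^2$. Then $\exp(tX_\omega)$ is the map $x\mapsto e^{-t}x$, the element $\exp N_-(v)$ is the translation $\tau_v(x)=x+v$, and $\exp N_+(v)=\iota\tau_v\iota$. Put

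$$W_p=U_-(U_+U_-)^p\subset G .$$

These sets increase with $p$, and $W_pW_q=W_{p+q}$.

**Lemma 2.** *Let $g\in(W_p)^k$ and $\varepsilon>0$. There is a piecewise constant control realizing $g$ such that, from every initial configuration $z$,*

$$\ell_i\le\operatorname{dist}(z_i,\omega)+2\pi p+\operatorname{dist}(\omega,(gz)_i)+\varepsilon .$$

*Proof.* Let $h\in(U_-)^k$. By (3), $h^T=\Phi(T\omega)h\Phi(-T\omega)$ tends to $1$ as $T\to\infty$. By Lemma 1, for large $T$ it is realized by a control of arbitrarily small effort, which we call a *connector*.

Thus $h=\Phi(-T\omega)h^T\Phi(T\omega)$ is realized by the following *move*: apply $\omega$ for time $T$, then the connector, then $-\omega$ for time $T$. Starting from a configuration $y$, the move follows the line $\Phi(t\omega)y$, crosses over by the connector, and follows the line $\Phi(t\omega)hy$ back to $hy$. Elements of $(U_+)^k$ are realized in the same way, with $-\omega$ in place of $\omega$.

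Write $g$ as an alternating product of $2p+1$ such elements and concatenate the moves. The last part of each move has the same constant control as the first part of the next. So the curve consists of $2p+1$ connectors and $2p+2$ stretches of constant control.

Link $i$ turns by at most $\operatorname{dist}(z_i,\omega)$ on the first stretch, by at most $\operatorname{dist}(\omega,(gz)_i)$ on the last, and by at most $\pi$ on each of the other $2p$. The connectors contribute as little as we wish. ∎

**Lemma 3.** *Let $g\in G$ with $g(\infty)\ne\infty$. Then $g\in W_{d-1}$. If $1\le q\le d-1$ and $x_1,\dots,x_q$ satisfy $g(x_l)\neq\infty$, then some element of $W_q$ agrees with $g$ at $x_1,\dots,x_q$.*

*Proof.* For $0\ne v\in\omega^\perp$, let $R_v$ be the reflection of $\omega^\perp$ in the hyperplane orthogonal to $v$. We claim that

$$J_v:=\tau_v\,(\iota\,\tau_{-v/|v|^2}\,\iota)\,\tau_v=|v|^2R_v\,\iota .\tag{4}$$

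After conjugating by a dilation, we may assume $|v|=1$. With $y=x+v$ we have $|\iota y-v|=|x|/|y|$, and hence

$$\iota(\iota y-v)+v=\frac{y-|y|^2v+|x|^2v}{|x|^2}=\frac{x-2\langle x,v\rangle v}{|x|^2}.$$

This proves (4). Now $J_v\in W_1$, and $\iota$ commutes with orthogonal maps. Therefore $\lambda A\iota\in W_p$ whenever $\lambda>0$ and $A$ is a product of an odd number $p$ of reflections.

Let $x_*=g^{-1}(\infty)$. The Möbius transformation $g\tau_{x_*}\iota$ fixes $\infty$ and reverses orientation, so it is an orientation-reversing similarity [B, Chapter 3]. Thus

$$g(x)=g(\infty)+\lambda A\,\iota(x-x_*),\qquad\lambda>0,\quad A\in O(d-1),\quad\det A=-1.$$

On a subspace of dimension $n$, the map $A$ agrees with a product of at most $n$ reflections: correct the images of an orthonormal basis one at a time. Taking the whole space gives $g\in W_{d-1}$, since $\det A=-1$ forces the number of reflections to be odd.

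For the second assertion, put $\xi_l=\iota(x_l-x_*)$ and let $V$ be the span of the $\xi_l-\xi_1$. Then $\dim V\le q-1<d-1$. Choose a product of at most $q-1$ reflections agreeing with $A$ on $V$. If their number is even, precompose with a reflection fixing $V$ pointwise. Call the result $\tilde A$. The map

$$x\mapsto g(x_1)+\lambda\tilde A\bigl(\iota(x-x_*)-\xi_1\bigr)$$

belongs to $W_q$ and agrees with $g$ at each $x_l$. ∎

## 3. Proof of Theorem A

### Part (a)

We have seen that horizontal curves stay in orbits. Conversely, let $z'=gz$ with $g\in G^k$. Call $\omega$ *admissible* if $-\omega$ is none of the $z_i$ or $z_i'$ and is fixed by no $g_j\ne1$. Almost every $\omega$ is admissible. Fix such an $\omega$.

By Lemma 3, applied to each block with $g_j\neq1$, we have $z'=\tilde gz$ for some $\tilde g\in(W_p)^k$ with $p=\min(d-1,\mu)$. If $\mu=1$ we may take $p=0$, because a translation takes $z_i$ to $z_i'$. In both cases $2\pi(p+1)=\Omega$. Since $\operatorname{dist}(z_i,\omega)<\pi$, Lemma 2 with small $\varepsilon$ gives $\ell_i<\Omega$.

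If $\mu=1$, take $\omega$ and $-\omega$ both admissible. The two values of

$$\frac1m\sum_i\bigl(\operatorname{dist}(z_i,\pm\omega)+\operatorname{dist}(\pm\omega,z_i')\bigr)$$

add up to $2\pi$, so one of them is at most $\pi$. Using that sign gives the bound on the mean turning. ∎

**Remark.** With $p=d-1$, Lemmas 2 and 3 realize $g$ itself, and every point of $S$ travels at most $2\pi d+\varepsilon$. So this bound also holds for the turning of every tangent direction of a snake in Rodriguez's theorem.

### Part (b)

Let $O$ be the orbit. If some block of $z$ has three distinct directions, then $O$ contains no aligned configuration, and (a) suffices.

Otherwise, let $n$ be the number of distinct pairs $(a_i,z_i)$. We have $n\ge2$ because $z$ is not aligned. Links with the same pair move together, so we keep one of each. Since $G$ is transitive on pairs of distinct points, $O$ is an open subset of $S^n$. The aligned set $\Sigma\subset S^n$ is a finite union of spheres of dimension $d-1$.

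*Suppose $(d,n)\ne(2,2)$*, so that $d<n(d-1)$. Let $g(t)\in G^k$ be the piecewise smooth path constructed in (a), with $g(T)z=z'$. The set $\bigcup_tg(t)^{-1}\Sigma$ is a finite union of smooth images of $d$-dimensional manifolds, so it has measure zero in $S^n$. Hence there are $h\in G^k$ arbitrarily close to $1$ for which the horizontal curve $g(t)hz$ avoids $\Sigma$.

This curve runs from $hz$ to $h'z'$, where $h'=g(T)hg(T)^{-1}$ is also close to $1$. By Lemma 1, we can join $z$ to $hz$ and $h'z'$ to $z'$ with arbitrarily small effort. These two pieces stay near $z$ and $z'$, so they avoid $\Sigma$. The turnings along $g(t)hz$ depend continuously on $h$, so the strict bounds of (a) persist.

*Suppose $d=n=2$.* If the two determinants have opposite signs, then $\det(z_1(t),z_2(t))$ vanishes somewhere along any connecting curve. This is the stated exception.

If they have the same sign, let $\theta_1,\theta_2$ be the angles of the two links. After relabelling, we may assume that $\theta_2-\theta_1\in(0,\pi)$ at both ends. Interpolate $\theta_1$ linearly, changing it by at most $\pi$, and interpolate $\theta_2-\theta_1$ linearly within $(0,\pi)$. This path avoids $\Sigma$, and both links turn by less than $2\pi$. It is horizontal because $u\mapsto(\dot z_1,\dot z_2)$ is an isomorphism onto the tangent space when $z_1\ne\pm z_2$. ∎

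### Part (c): the bounds for every arm

The upper bound follows from (a). Reversing one link shows that $\ell^*(a)\ge\pi$, which settles the lower bound for $\kappa\le3$.

Let $\kappa\ge4$ and $q=\kappa-2$. Take orthonormal vectors $\omega,e_1,\dots,e_q$. Choose $z$ so that one block, of length $b$, contains the directions $\omega,-\omega,e_1,\dots,e_q$. Since $q+1<d$, some rotation fixes $\omega$ and reverses every $e_l$. Let $z'$ be the image of $z$ under this rotation.

Consider any horizontal curve from $z$ to $z'$, and put $p(t)=g_b(t)\omega$. The map $g_b(T)$ fixes $\pm\omega$, so it is linear in the stereographic coordinate. It sends $e_l$ to $-e_l$, and therefore so does its differential at $\omega$.

The tangent vector $\xi_l(t)=d(g_b(t))_\omega e_l$ solves the linearization of (1):

$$\dot\xi_l=-b\langle u,\xi_l\rangle p-b\langle u,p\rangle\xi_l .$$

As $\xi_l\perp p$, we have $b\langle u,\xi_l\rangle=\langle\dot p,\xi_l\rangle$. So the unit vectors $\eta_l=\xi_l/|\xi_l|$ satisfy $\dot\eta_l=-\langle\dot p,\eta_l\rangle p$. They are orthonormal because $g_b(t)$ is conformal. By the Cauchy–Schwarz and Bessel inequalities,

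$$\Bigl|\frac d{dt}\sum_l\langle\eta_l,e_l\rangle\Bigr|=\Bigl|\sum_l\langle\dot p,\eta_l\rangle\langle p,e_l\rangle\Bigr|\le|\dot p|.$$

The sum $\sum_l\langle\eta_l,e_l\rangle$ goes from $q$ to $-q$. Hence the link $p(t)$ turns by at least $2q\ge\kappa$. ∎

### Part (c): the constant $2\pi$ is optimal

Fix $0<\eta<1/10$. Choose a finite set $P\subset S$ with at least two points in every ball of radius $\eta$. There is $\delta\in(0,\eta)$ with the following property.

> $(*)$ If $g\in G$ and $gP$ lies within distance $2\delta$ of $\{\omega,-\omega\}$, then one of these two caps contains at most one point of $gP$.

Indeed, two points $p_1,p_2$ in one cap and two points $p_3,p_4$ in the other would have cross-ratio

$$\frac{|p_1-p_2|\,|p_3-p_4|}{|p_1-p_3|\,|p_2-p_4|}=O(\delta^2).$$

But cross-ratios are Möbius invariant, and they take only finitely many positive values on distinct points of $P$.

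Index the links by $(p,q)\in P\times P$, and give them distinct lengths in $[1,1+\varepsilon]$. Let $z_{(p,q)}=p$ and $z'_{(p,q)}=q$. Consider a horizontal curve from $z$ to $z'$ with all $\ell_i\le2\pi$.

Call a configuration *nearly aligned* if, for some $\omega$, all its links are at distance at most $\delta$ from $\{\omega,-\omega\}$. This is a closed condition. At any other configuration, some link has speed at least $|u|\sin\delta$. So the effort spent at configurations that are not nearly aligned is at most $E_0=2\pi m/\sin\delta$, a number independent of $\varepsilon$.

Let $\gamma(t)$ be the solution of (2) with $\lambda=1$. Up to the first nearly aligned time $t_1$, Gronwall's inequality gives

$$|z_{(p,q)}(t)-\gamma(t)p|\le\varepsilon E_0e^{2E_0}.$$

Take $\varepsilon$ so small that these two points are always within spherical distance $\delta$. The time $t_1$ must exist, since otherwise every $q\in P$ would be within $\delta$ of $\gamma(T)p$.

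At time $t_1$, property $(*)$ applies to $\gamma(t_1)$. After replacing $\omega$ by $-\omega$ if necessary, the following holds for all $p\in P$ with at most one exception: every link $(p,q)$ is within $3\delta$ of $\omega$ at time $t_1$. Choose a nonexceptional $p_0$ within $\eta$ of $-\omega$. Then every link $(p_0,q)$ turns by at least $\pi-4\eta$ before $t_1$.

Let $t_2\ge t_1$ be the last nearly aligned time. The same argument in reversed time gives $q_0$ such that every link $(p,q_0)$ turns by at least $\pi-4\eta$ after $t_2$. So the link $(p_0,q_0)$ turns by at least $2\pi-8\eta$. Hence $\ell^*(a)\ge2\pi-8\eta$, and $\eta$ was arbitrary. ∎

## 4. Proof of Theorem B

In this section $c$ and $C$ denote positive absolute constants.

### The upper bound

Call a link *single* if it is alone in its block. For a configuration $y$, let $\lambda_\omega(y)$ be the length of the curve $\Phi(t\omega)y$, $t\ge0$, computed using only the single links.

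Let $x_i$ be the stereographic coordinate of $y_i$. At time $t$, the angle $\theta_i$ between link $i$ and $\omega$ satisfies $\tan(\theta_i/2)=e^{-a_it}|x_i|$. Since $\sin\theta\le\min(1,2\tan(\theta/2))$, the squared speed of the link is

$$a_i^2\sin^2\theta_i\le a_i^2\,(2|x_i|)^{1/2}e^{-a_it/2}.\tag{5}$$

Choose $\omega$ uniformly at random, and put $\varphi=\operatorname{dist}(y_i,-\omega)$. The density of $\varphi$ is nondecreasing on $[0,\pi/2]$ and has mass $\frac12$ there. So $\Pr(\varphi\le s)\le s/\pi$ for $s\le\pi/2$. As $|x_i|=\cot(\varphi/2)\le2/\varphi$, we get $\mathbb E|x_i|^{1/2}\le C$. Grouping the links into dyadic classes and applying Jensen's inequality gives

$$\mathbb E\,\lambda_\omega(y)\le C\sum_n\sqrt{m_n}\int_0^\infty2^ne^{-2^nt/4}\,dt\le C\Lambda .$$

If all single links of $y$ lie on the equator $|x|=1$, then (5) gives $\lambda_{\pm\omega}(y)\le C\Lambda$ directly.

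Given $z,z'$ in one orbit, choose an admissible $\omega$ with $\lambda_\omega(z)+\lambda_\omega(z')\le C\Lambda$. If $\mu=1$, the curve of Theorem A(a) consists of one move and has length at most $C\Lambda$.

If $\mu\ge2$, it consists of $2p+1$ moves, with $1\le p\le\kappa$. Each single link has its own factor of $G^k$, so we may choose its $2p+1$ group elements as follows. The first is a translation taking $z_i$ to a point of the equator. The last is a translation taking that point to $z_i'$. All others are the identity.

The single links then contribute at most $C\Lambda$ to the length of each move. The other links contribute at most the sum of their turnings, which is at most $\Omega r$. Hence $L\le C\kappa(\Lambda+r)$. ∎

### Every orbit has diameter at least $c\Lambda$

The idea is that short links can move cheaply only while the longer ones are nearly aligned with the control.

**Step 1: selecting classes.** Call a nonempty dyadic class $n$ *dominant* if $m_l\le2^{|l-n|}m_n$ for all $l$. Given $l$, any $n$ maximizing $2^{-|n-l|}m_n$ is dominant, by the triangle inequality, and satisfies $\sqrt{m_l}\le2^{-|n-l|/2}\sqrt{m_n}$. Summing over $l$ gives

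$$\Lambda\le6\sum_{n\text{ dominant}}\sqrt{m_n}.$$

Number the dominant classes $s=1,\dots,N$ from longest to shortest. Let class $s$ consist of $w_s^2$ links with lengths in $[\alpha_s,2\alpha_s)$. Then $\Lambda\le6\sum w_s$, and dominance gives

$$\alpha_{s'}w_{s'}\le2^{-(s'-s)/2}\alpha_sw_s\qquad(s'\ge s).\tag{6}$$

**Step 2: the endpoints.** Put $M_s=\max_{l\le s}w_l$. Choose signs $\sigma_s$ successively, each opposite in sign to the preceding partial sum $\sum_{l<s}\sigma_lw_l$ (either sign if that sum is zero). Then

$$\Bigl|\sum_{l\le s}\sigma_lw_l\Bigr|\le M_s\quad\text{for all }s.\tag{7}$$

Let $p_s=e_1$ if $\sigma_s=1$, and $p_s=e_2$ otherwise. Put $\delta=1/100$.

Each block can be contracted towards any point of $S$ by its own factor of $G^k$. So the given orbit contains configurations $z$ and $z'$ in which every link of class $s$ is within $\delta$ of $p_s$ and of $-p_s$, respectively. Let $z(t)$ be a horizontal curve of length $L$ from $z$ to $z'$.

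For $y\in(\mathbb R^d)^m$, let $\|y\|_s$ be the root mean square of $|y_i|$ over class $s$. Put

$$v_s=w_s\|\dot z\|_s\le|\dot z|,\qquad\rho_s(t,\omega)=\bigl\|\bigl(z_i(t)-\langle z_i(t),\omega\rangle\omega\bigr)_i\bigr\|_s .$$

Write $u(t)=|u(t)|\,\omega(t)$ with $\omega(t)\in S$ measurable. By (1),

$$\alpha_sw_s\,\rho_s(t,\omega(t))\,|u|\le v_s\le2\alpha_sw_s|u|.\tag{8}$$

Every class is displaced by at least $1$ in its norm $\|\cdot\|_s$, so $M_N\le L$.

**Step 3: bad classes.** Let $A_s$ be the set of times at which $\rho_l(t,\omega(t))\le\delta$ for all $l\le s$. These sets decrease with $s$. If $l$ is the first index with $t\notin A_l$, then (6) and (8) give

$$\sum_{s:\,t\notin A_s}v_s=\sum_{s\ge l}v_s\le7\alpha_lw_l|u|\le\frac7\delta|\dot z|.$$

Call $s$ *bad* if $\int_{[0,T]\setminus A_s}v_s\,dt>\delta w_s$, and *good* otherwise. Integrating the last inequality gives

$$B:=\sum_{s\text{ bad}}w_s\le7L/\delta^2 .$$

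**Step 4: good classes.** If $s$ is good, then $A_s\neq\emptyset$, since class $s$ is displaced by more than $\delta$. Put $t_s=\inf A_s$. These times are nondecreasing in $s$, and $\|(z_i(t_s)-p_s)_i\|_s\le2\delta$.

By compactness of $S$, there is $\omega$ with $\rho_l(t_s,\omega)\le\delta$ for all $l\le s$. The case $l=s$ shows that $p_s$ is within $3\delta$ of the line $\mathbb R\omega$. Equivalently, $\omega$ is within $3\delta$ of $\mathbb Rp_s$. Therefore

$$\rho_l(t_s,p_s)\le4\delta\qquad(l\le s).$$

Suppose $s<s'$ are good and $\sigma_s\ne\sigma_{s'}$, so that $p_s\perp p_{s'}$. For each class $l\le s$, the component along $p_s$ has root mean square at least $1-4\delta$ at time $t_s$, and at most $4\delta$ at time $t_{s'}$. Hence

$$\text{the curve has length at least }M_s/2\text{ on }[t_s,t_{s'}].\tag{9}$$

Divide the sequence of good indices into maximal runs of equal sign. For a run from $s_0$ to $s_1$, (7) gives $|\sum_{s_0\le l\le s_1}\sigma_lw_l|\le2M_{s_1}$. So the sum of the $w_l$ over the run is at most $2M_{s_1}$ plus the sum of the $w_l$ over the bad indices in $[s_0,s_1]$.

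Apply (9) between the end of each run and the beginning of the next. These time intervals have disjoint interiors, so the numbers $M_{s_1}$ for all runs but the last add up to at most $2L$. For the last run, $M_{s_1}\le L$.

The good classes therefore have total weight at most $B+6L$. We conclude that $\Lambda\le6(2B+6L)\le CL$. ∎

### The bound $L^*(a)\ge r/6$

Choose $P\ge r/3$ disjoint pairs $\{i,i'\}$ of links of equal length. Consider configurations $z,z'$ in a common orbit with $z_i\ne z_{i'}$ for each chosen pair. Define $F(z,z')\in\mathbb R^P$ by

$$F_{\{i,i'\}}=-\frac2{a_i}\log\frac{|z_i'-z_{i'}'|}{|z_i-z_{i'}|}.$$

Equation (1) gives $\frac d{dt}\log|z_i-z_{i'}|=-\frac{a_i}2\langle u,z_i+z_{i'}\rangle$. So along any horizontal curve from $z$ to $z'$,

$$F_{\{i,i'\}}=H_i+H_{i'},\qquad\text{where } H_i=\int_0^T\langle u,z_i\rangle\,dt .$$

*The map $F$ is onto $\mathbb R^P$.* Use a constant control $\omega\in S$ for time $T$. Then $H_i+H_{i'}$ is a continuous function on the connected set of pairs of distinct initial directions. It tends to $\pm2T$ as both directions tend to $\pm\omega$. The initial directions of different pairs can be chosen independently, so the image of $F$ contains $(-2T,2T)^P$ for every $T$.

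Now let $N=\lfloor L^*(a)\rfloor+1$. Any $z,z'$ as above are joined by a horizontal curve made of $N$ pieces of length at most $1$.

At the start of a piece, choose signs $\sigma_i$ with $\langle\sigma_iz_i,z_1\rangle\ge0$. Throughout the piece, the angle between $\sigma_iz_i$ and $z_1$ is at most $\pi/2+\sqrt2<\pi$. For unit vectors $x,y$, we have the identity

$$(1+\langle x,y\rangle)\langle u,x-y\rangle=\bigl\langle u-\langle u,y\rangle y,\,x\bigr\rangle-\bigl\langle u-\langle u,x\rangle x,\,y\bigr\rangle .$$

Taking $x=\sigma_iz_i$ and $y=z_1$ gives

$$|\langle u,z_i\rangle-\sigma_i\langle u,z_1\rangle|\le C\bigl(|\dot z_i|/a_i+|\dot z_1|/a_1\bigr).$$

So the contribution of the piece to $H\in\mathbb R^m$ lies within a distance depending only on $a$ of the line $\mathbb R\sigma$.

There are only finitely many sign vectors, and $F$ is a fixed linear function of $H$. Hence all of $\mathbb R^P$ lies within bounded distance of a finite union of linear subspaces of dimension at most $N$. This forces $N\ge P$.

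Since $L^*(a)\ge\pi$, we obtain $2L^*(a)\ge N\ge r/3$. Together with the previous lower bound, this completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

### The lower bound

Let $j$ attain the maximum in the definition of $D$. Let $z=(p,\dots,p)$, and obtain $z'$ by rotating the $j$-th block to $-p$. For a control of effort $E$ taking $z$ to $z'$, put

$$\varphi(\lambda)=(1,-p)\cdot g_\lambda(T)(1,p),$$

where the dot is the standard bilinear product. By (2), $\varphi$ is entire and $\|g_\lambda(T)^{\pm1}\|\le e^{|\lambda|E}$. Hence

$$|\varphi(\lambda)|\le2e^{|\lambda|E},\qquad\varphi(b_l)=0\ \ (l\ne j),\qquad\varphi(b_j)\ge2e^{-E}.$$

Apply the maximum principle to $\varphi(\lambda)/\prod_{l\ne j}(\lambda-b_l)$ on $|\lambda|\le3$. It gives

$$\frac{e^{-E}}{\prod_{l\ne j}|b_j-b_l|}\le\frac{e^{3E}}{2^{k-1}},$$

that is, $4E\ge D-1$. Also $E\ge\pi$, because a link of length at most $1$ is reversed. So $5E\ge D$. ∎

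### The upper bound

Here $C$ denotes constants depending only on $d$ and $\alpha$. Note that $k\le2D$. For $Y\in\mathfrak g^k$, put $\|Y\|=\max_j\|Y_j\|$. We first make Lemma 1 quantitative.

**Lemma 4.** *There is $C$ such that, if $\|Y^*\|\le e^{-CD}$, then $\exp Y^*$ is realized with effort at most $CD$ and with all turnings at most $C$, from any initial configuration.*

*Proof.* For orthonormal $\omega,v$ and $t\in\mathbb R^{2k}$, put

$$\begin{aligned}\Psi_{\omega,v}(t)&=\prod_{n=0}^{2k-1}\Phi(n\omega)\Phi(t_nv)\Phi(-n\omega)\\&=\Phi(t_0v)\,\Phi(\omega)\,\Phi(t_1v)\cdots\Phi(\omega)\,\Phi(t_{2k-1}v)\,\Phi(-(2k-1)\omega).\end{aligned}$$

If $\|t\|_1\le1$, the second expression realizes this element with effort at most $4k$. The rightmost factor turns a link by at most $\pi$, and the factors $\Phi(t_nv)$ turn it by at most $1$ in total. Each factor $\Phi(\omega)$ decreases its distance to $\omega$ by the amount that it turns, so these factors contribute at most $\pi+1$. Every turning is therefore at most $2\pi+2$.

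By (3), the $j$-th component of $\Psi_{\omega,v}(t)$ is $\prod_n\exp(t_nZ_{n,j})$, where

$$Z_{n,j}=\frac{b_j}2\bigl(e^{nb_j}N_+(v)+e^{-nb_j}N_-(v)\bigr).$$

With $Q(x)=\sum t_nx^n$, we have

$$\sum_nt_nZ_{n,j}=\frac{b_j}2\bigl(Q(e^{b_j})N_+(v)+Q(e^{-b_j})N_-(v)\bigr).$$

The $2k$ nodes $e^{\pm b_j}$ lie in $[1/e,e]$. Two nodes with the same sign in the exponent are at least $|b_j-b_l|/e$ apart, and two with opposite signs are at least $\alpha$ apart. So the coefficients of each Lagrange basis polynomial have $\ell^1$ norm at most

$$4^{2k}\alpha^{-k}\max_j\prod_{l\ne j}\frac e{|b_j-b_l|}\le e^{CD}.$$

Let $\Psi$ be the product of the $\Psi_{\omega,v}$ over all ordered pairs of distinct basis vectors, with independent variables. Write $\Psi_j(t)=\prod_s\exp(t_sZ_{s,j})$, where $s$ now runs over all the variables. The corresponding elements $N_\pm(v)$ span $\mathfrak g$. Lagrange interpolation therefore gives a linear map $Y\mapsto t(Y)$ on $\mathfrak g^k$ and a number $1\le M\le e^{CD}$ such that

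$$\sum_st_s(Y)Z_{s,j}=Y_j,\qquad\|t(Y)\|_1\le M\|Y\|,\qquad\|Z_{s,j}\|\le M.$$

Put $x=M^2\|Y\|$ and suppose $x\le\frac14$. Expanding the product gives $\|\Psi_j(t(Y))-I-Y_j\|\le e^x-1-x$. The logarithm series, which here takes its values in $\mathfrak g$, then gives

$$\|\log\Psi(t(Y))-Y\|\le3x^2=3M^4\|Y\|^2 .$$

Let $\rho=1/(12M^4)$ and $\|Y^*\|\le\rho$. The continuous map

$$Y\mapsto Y^*+Y-\log\Psi(t(Y))$$

sends the ball $\|Y\|\le2\rho$ into itself. By Brouwer's theorem it has a fixed point $Y$. Then $\Psi(t(Y))=\exp Y^*$ and $\|t(Y)\|_1\le1$. The effort is at most $4kd^2$, and the turnings are at most $(2\pi+2)d^2$. ∎

Fix $\omega$. Let $h\in(U_\pm)^k$ have parameters of norm at most $R$, where $R\ge1$. Since $b_j\ge\alpha$, (3) shows that a time $T=C(D+\log R)$ in the move of Lemma 2 makes the conjugated element small enough for Lemma 4. Use Lemma 4 as the connector. Then $h$ is realized with effort at most $C(D+\log R)$ and with turnings at most $C$.

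It remains to show that every $g\in G$ is a product of the form $W_p$ with parameters of norm at most $C\|g\|$, where $p$ depends only on $d$. Use the Cartan decomposition

$$g=A\exp(sX_\omega)A',\qquad A,A'\in SO(d),\quad e^s=\|g\|.$$

By (4), $\exp(sX_\omega)=J_{e^{-s/2}v}J_v$ for any unit vector $v\perp\omega$. This is an element of $W_2$ with parameters of norm at most $2\|g\|$.

For the rotations, let $K_n$ be the set of products in $W_n$ whose parameters all have norm at most $n$. These sets are compact, and $K_nK_{n'}\subset K_{n+n'}$. They cover $G$ by Lemma 3, since every element is a product of two elements that move $\infty$. By Baire's theorem, one of them has nonempty interior. Finitely many translates of it cover the compact group $SO(d)$, so $SO(d)\subset K_n$ for some $n$ depending only on $d$.

This proves the factorization. Apply it to each component of $g\in G^k$ and concatenate the resulting $2p+1$ moves. This gives the upper bound in Theorem C.

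Finally, for distinct lengths any two configurations are related by an element of $SO(d)^k$, for which every $\|g_j\|=1$. This gives the last assertion of the theorem. ∎
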